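\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Pt}[Th]{\unskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
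\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dlog}{dlog}

\title{\textbf{A short proof of duality over a local field of positive
characteristic with algebraically closed residue field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be a complete discretely valued field whose residue field $k$ has
characteristic $p>0$. When $k$ is finite, the cohomology of a finite
commutative $K$-group scheme is dual to that of its Cartier dual, by Tate
(\cite{Ta}, 1962) in characteristic $0$ and by Shatz (\cite{Sh}, 1964) in
characteristic $p$. When $k$ is algebraically closed, the cohomology has to be
regarded as a geometric object over $k$. The duality is then due to Bégueri
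(\cite{Beg}, 1980) in characteristic $0$, and to Pépin \cite{P} and Suzuki
\cite{Su1}, independently, in characteristic $p$. Earlier forms occur in Bester
\cite{Bes} and in unpublished work of Kato (see the introduction of \cite{Su1}).
We give a short proof of this last case, in Pépin's formulation.

The geometric objects in question are the \emph{admissible groups}. They are
built from Serre's quasi-algebraic groups in the way that $k((t))$ is built from
finite-dimensional vector spaces. Those which are unipotent and \emph{strictly
connected} have a Serre dual $(\cdot)^{\vee_S}$, which classifies their
extensions by $\QZ$. The definitions are given in \S\ref{secadm}. We write
$(\cdot)^{\vee_P}$ for $\Hom(\cdot,\QZ)$.

\begin{Main}[Pépin, Suzuki]
Assume that $k$ is algebraically closed and that $K$ has characteristic $p$, so
that $K=k((t))$. Let $G$ be a finite commutative $K$-group scheme, with Cartier
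dual $G^*$.
\begin{enumerate}
\item The groups $H^i(K,G)$ vanish for $i>1$.
\item The functor $\kappa\mapsto H^1(\kappa((t)),G)$ on algebraically closed
extensions of $k$ has a unique structure of locally connected admissible group
$\cH(G)$. This structure is functorial in $G$, and its neutral component
$\cH(G)^0$ is unipotent and strictly connected.
\item Cartier duality and the valuation of $K$ induce isomorphisms
$$
\cH(G^*)/\cH(G^*)^0\xrightarrow{\ \sim\ }G(K)^{\vee_P},\qquad
\cH(G^*)^0\xrightarrow{\ \sim\ }(\cH(G)^0)^{\vee_S}
$$
of finite groups and of admissible groups respectively.
\end{enumerate}
\end{Main}

Two proofs are known to us. Pépin derives part 2 from a theory of Néron models
for arbitrary smooth algebraic groups. For part 3 he lifts the duality map to a
derived category of pro-ind-objects, and computes it for $\alpha_p$, $\Z/p$ and
$\mu_p$ by means of explicit Hopf algebras, the Artin--Milne complex, Dieudonné
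crystals and a syntomic comparison theorem. Suzuki, who also allows mixed
characteristic and perfect residue fields, works with sheaves on a site of
fields. His proof rests on Serre's local class field theory and on a comparison
of $\Ext$ groups obtained from Mac Lane's resolution. His later simplification
\cite{Su2} removes some approximation arguments but keeps a comparison theorem
of this kind.

The proof below uses no Néron models, derived categories, new sites, crystals or
class field theory. It has three ingredients.

First, the admissible structure comes from unit groups of orders in finite
$K$-algebras. A Baire argument shows that exactness on field-valued points is
all that ever has to be checked.

Second, if $E$ is a nonsplit extension of $\alpha_p$ or $\Z/p$ by $\mu_p$,
killed by $p$, then $H^1(K,E)$ is a $K$-vector space of dimension $p-1$
(Proposition~\ref{key}). The reason is that $E/\mu_p$ is the intersection of a
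line with a hypersurface of degree $p$ in $\Ga^p$, and one can project along the
line. In particular $\cH(E)$ is connected. This gives the first isomorphism of
part 3, for every $G$, before the second map is even defined.

Third, the first isomorphism implies formally that the second map is injective,
and that its image consists of the classes killed by some epimorphism $E\to G$.
So the map never has to be computed. Its target is connected, so surjectivity
need only be proved up to finite index. The dévissage can therefore ignore the
finite terms $H^0$ and $\pi_0$, which is why no derived category is needed.

Several ideas are borrowed. Admissible groups and the two duality maps are
Pépin's. The recovery of morphisms from field-valued points, by an argument of
Weil, is in \cite[\S2.3]{P} and \cite{Su1,Su2}. The smooth resolution of $G$ is
Bégueri's. The proof of part 1, the reductions by Weil restriction and the use
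of bounded sets follow \cite{Beg} and \cite[Ch.~6]{P}. The hypersurface is the
group studied by Oesterlé \cite[VI.5]{Oe}. The resolution of $\mu_p$ in
Lemma~\ref{MU} goes back in substance to Artin--Milne \cite{AM} and is explicit
in Bragg--Olsson \cite[\S2]{BO}. Additive descriptions related to
Proposition~\ref{key} occur in $p$-descent on elliptic curves \cite{V,U}. The
argument of \S\ref{secmu} is the classical Artin--Schreier argument for the
existence theorem (cf.\ \cite{S2}). We assume no result of \cite{P}, \cite{Su1}
or \cite{Su2}. Pépin's theorem on Néron models is bypassed, not reproved.

\bigskip
\noindent\textbf{Conventions.}
\begin{itemize}
\item Groups are commutative, apart from $GL_N$ and automorphism groups of
fields. Cohomology is fppf cohomology. A \emph{finite $K$-group} is a finite
$K$-group scheme.
\item From now on $k$ is algebraically closed of characteristic $p$, $R=k[[t]]$
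and $K=k((t))$. The letter $\kappa$ denotes an algebraically closed extension of
$k$, and $R_\kappa=\kappa[[t]]$, $K_\kappa=\kappa((t))$. A finite extension $K'$
of $K$ has the form $k((t'))$, and $K'\otimes_KK_\kappa=\kappa((t'))$. Hence
$G(K_\kappa)=G(K)$ for every finite $K$-group $G$.
\item A \emph{functor} is a functor from the category of these $\kappa$ to
groups. Images, quotients and exactness are taken on each $\kappa$. A functor
$X$ is \emph{constant} if all the maps $X(k)\to X(\kappa)$ are bijective. We put
$\cH(G)(\kappa)=H^1(K_\kappa,G)$ and $\bK(\kappa)=K_\kappa$.
\end{itemize}

\section{Admissible groups}

\subsection{Reminders on proalgebraic groups}

Here a \emph{quasi-algebraic group} is the perfection of an affine algebraic
$k$-group, and a \emph{proalgebraic group} is the inverse limit of a sequence of
these. It is a perfect affine group scheme, and so defines a functor. We use the
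following classical facts.

\begin{itemize}
\item[(P1)] Proalgebraic groups form an abelian category, in which inverse
limits of sequences are exact. The functors $P\mapsto P(\kappa)$ are exact and
faithful. The neutral component $P^0$ is an integral scheme, and
$\pi_0(P)=P/P^0$ is profinite \cite[\S\S2, 5]{S1}.

\item[(P2)] Define $\Hom(P,\QZ)$ and $\Ext(P,\QZ)$ as direct limits over the
finite subgroups of $\QZ$. A short exact sequence of proalgebraic groups gives
the usual six-term exact sequence. The functor $\Ext(\cdot,\QZ)$ turns inverse
limits into direct limits, and $\Ext(P,\QZ)=\Ext(P^0,\QZ)$
\cite[\S\S3.4, 5]{S1}.

\item[(P3)] For a morphism $g:P\to\Ga$, let $[g]\in\Ext(P,\QZ)$ be the pullback
of the Artin--Schreier isogeny. It is additive in $g$, and $[g^p-g]=0$. If $P$
is a finite-dimensional $k$-vector space, every class is $[g]$ for a unique
linear form $g$ \cite[\S8.3]{S1}.

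\item[(P4)] If $P$ is a connected unipotent quasi-algebraic group, the functor
$\kappa\mapsto\Ext(P_\kappa,\QZ)$ is given by a group $P^{\vee_S}$ of the same
kind, and $P\mapsto P^{\vee_S}$ is an exact functor on such groups
\cite[1.2.1]{Beg}.
\end{itemize}

\subsection{Admissible groups and their Serre duals}\label{secadm}

\begin{Def}
An \emph{admissible group} is a functor $X$ with a chain of subfunctors
$$\cdots\subset X_{-1}\subset X_0\subset X_1\subset\cdots,\qquad
\textstyle\bigcup X_j=X,\quad\bigcap X_j=0,$$
in which the $X_j$ are proalgebraic groups, each closed in the next with
quasi-algebraic quotient. A \emph{morphism} $X\to Y$ is a natural transformation
which maps each $X_j$ into some $Y_m$ by a morphism of proalgebraic groups. Two
chains define the same structure if the identity is an isomorphism. A
\emph{lattice} of $X$ is a closed subgroup of some $X_j$ containing some $X_i$.

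We call $X$ \emph{unipotent} if the $X_j/X_i$ are unipotent, \emph{locally
connected} if the $\pi_0(X_j)$ are finite, and \emph{strictly connected} if the
chain can be chosen with all $X_j$ connected.
\end{Def}

By (P1) we have $X_j=\varprojlim_iX_j/X_i$. Thus $X(k)$ is a
$\mathcal Q$-admissible group in the sense of \cite[\S1.8]{P}, where lattices
are called origins.

\begin{Pt}\label{quot}
Let $X$ be locally connected. Every lattice of $X$ then has finite $\pi_0$. The
\emph{neutral component} $X^0=\bigcup X_j^0$ is a strictly connected admissible
group, and $\pi_0(X)=X/X^0=\varinjlim\pi_0(X_j)$ is constant.

If a subfunctor $N\subset X$ meets each $X_j$ in a closed subgroup, then $X/N$
is a locally connected admissible group, with chain $X_j/(N\cap X_j)$. This
chain has zero intersection because inverse limits are exact. In particular one
can divide $X$ by a finite subgroup of $X(k)$.

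The functor $\bK$ is strictly connected, with chain $t^{-j}R_\kappa$. Hence so
is the functor defined by any finite-dimensional $K$-vector space.
\end{Pt}

\begin{Pt}\label{duals}
For $X$ locally connected, put
$$D^0(X)=\varprojlim_j\Hom(X_j,\QZ)=\pi_0(X)^{\vee_P},\qquad
D^1(X)=\varprojlim_j\Ext(X_j,\QZ)=D^1(X^0).$$
A morphism $g:X\to\Ga$ defines a class $[g]\in D^1(X)$. Let $\ct$ denote the
constant term of a Laurent series. By (P2) and (P3),
\begin{equation}\label{DK}
\text{every element of $D^1(\bK)$ is $[x\mapsto\ct(cx)]$ for a unique $c\in K$.}
\end{equation}

If $X$ is unipotent and the $X_j$ are connected, its \emph{Serre dual} is the
functor
$$X^{\vee_S}(\kappa)=D^1(X_\kappa)
=\varprojlim_j\varinjlim_i\,(X_j/X_i)^{\vee_S}(\kappa).$$
By (P4), the classes vanishing on $X_i$ form the connected proalgebraic group
$X_i^\perp=\varprojlim_j(X_j/X_i)^{\vee_S}$, and
$X_i^\perp/X_j^\perp=(X_j/X_i)^{\vee_S}$. Every class vanishes on some $X_i$,
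since its restriction to $X_0$ comes from some $X_0/X_i$. So the chain
$(X_{-j}^\perp)_j$ makes $X^{\vee_S}$ a strictly connected unipotent admissible
group.
\end{Pt}

\subsection{Generic points}

A point $x\in P(\kappa)$ of a connected proalgebraic group is \emph{generic} if
it lies over the generic point of $P$. After enlarging $\kappa$, any $x$ is a
difference $(x+y)-y$ of two generic points: take $y$ generic in $P_\kappa$.

\begin{Prop}\label{ff}
Let $X$ and $Y$ be admissible groups, with $X$ locally connected. Every natural
transformation $f:X\to Y$ is a morphism.
\end{Prop}

\begin{proof}
As $X_j$ is a finite union of translates of $P=X_j^0$ by $k$-points, it suffices
to treat $f|_P$. Let $F$ be the function field of $P$, which is perfect, and let
$\xi\in P(\overline F)$ be the tautological point. Then
$f(\xi)\in Y_m(\overline F)$ for some $m$. By naturality $f(\xi)$ is fixed by
$\Gal(\overline F/F)$, so it lies in $Y_m(F)$. Every generic point is the image
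of $\xi$ under a $k$-embedding $\overline F\to\kappa$. Hence $f$ maps generic
points, and therefore all of $P$, into $Y_m$.

Let $Q=Y_m/Y_i$. The image of $f(\xi)$ in $Q(F)$ spreads out to a morphism of
schemes $g:W\to Q$, where $W$ is the preimage of a nonempty open set in a
quasi-algebraic quotient of $P$. By naturality $g$ agrees with $f$ modulo $Y_i$
at generic points. Using the generic point of $P\times P$, we get
$g(x+y)=g(x)+g(y)$ wherever both sides are defined. For $y\in W(k)$, the formula
$g(x+y)-g(y)$ therefore extends $g$ to $W-y$. These open sets cover $P$, so $g$
extends to a homomorphism $P\to Q$. It agrees with $f$ at generic points, hence
everywhere. Now pass to the limit over $i$.
\end{proof}

In particular, a functor has at most one structure of locally connected
admissible group. Taking $Y=\QZ$, we also see that $D^0(X)$ is the group of all
natural transformations $X\to\QZ$.

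\begin{Lem}\label{baire}
Let $f:X\to Y$ be a morphism of admissible groups, and let $P$ be a closed
subgroup of some $Y_j$.
\begin{enumerate}
\item If $P(\kappa)\cap f(X(\kappa))$ has finite index in $P(\kappa)$ for every
$\kappa$, then $P^0\subset f(X_m)$ for some $m$.
\item If $P\subset f(X)$, then $P\subset f(X_m)$ for some $m$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $P_m=P\cap f(X_m)$ form an increasing sequence of closed subgroups of $P$.

1. Let $(\xi_1,\xi_2,\dots)$ be a generic point of a countable product of copies
of $P^0$. Some difference $\xi_a-\xi_b$ with $a\ne b$ lies in some $P_m$. This
difference is generic in $P^0$, so $P^0\subset P_m$.

2. For large $m$ the $P_m/P^0$ are closed subgroups of the compact group
$\pi_0(P)$, and they exhaust it. By Baire's theorem one of them is open, hence
of finite index. A later one is then the whole group.
\end{proof}

\begin{Prop}\label{six}
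Let $0\to Z\to X\to Y\to0$ be a sequence of locally connected admissible groups
which is exact as a sequence of functors. There is an exact sequence
$$0\to D^0(Y)\to D^0(X)\to D^0(Z)\xrightarrow{\ \delta\ }D^1(Y)\to D^1(X)\to D^1(Z),$$
in which $\delta$ is given by pushout. It is natural in the given sequence and
compatible with extension of $k$.
\end{Prop}

\begin{proof}
Let $Z'_j$ and $Y'_j$ be the kernel and the image of $X_j\to Y$. By part 2 of
Lemma~\ref{baire}, each $Z'_j$ lies in some $Z_m$, and each $Y_j$ lies in some
$Y'_m$. By the definition of a morphism, each $Z_j$ lies in some $Z'_m$, and
each $Y'_j$ lies in some $Y_m$. So for large $j$ the $Z'_j$ and the $Y'_j$ are
cofinal families of lattices.

Apply (P2) to $0\to Z'_j\to X_j\to Y'_j\to0$. The three $\Hom$ groups are
finite, so every arrow of the six-term sequence except the last has finite
fibres. An inverse limit of nonempty finite sets is nonempty, so the sequence
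remains exact in the limit over $j$.
\end{proof}

\section{The cohomology of finite $K$-group schemes}

\subsection{Vanishing of $H^i$ for $i>1$}

\begin{Pt}\label{split}
A finite $K$-group $G$ has a subgroup of multiplicative type with unipotent
quotient. That quotient is an extension of an étale $p$-group by an iterated
extension of copies of $\alpha_p$ \cite[XVII, 7.2.1 and 4.2.1]{SGA3}. Call $G$
\emph{split} if it has a diagonalizable subgroup such that each composition
factor of the quotient is $\alpha_p$ or $\Z/p$. Thus every $G$ becomes split
over a finite separable extension $K'/K$.

For $K'/K$ finite separable, the Weil restriction $\Pi=\Pi_{K'/K}$ is exact on
finite groups, and $\cH(\Pi H)=\cH(H)$ for every finite $K'$-group $H$. The
trace $\Pi G_{K'}\to G$ is an epimorphism. For $G=\mu_n$ it is the norm $\Nm$,
and it induces the field norm on Kummer classes.
\end{Pt}

\begin{Prop}\label{van}
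For every finite $K$-group $G$ and every $i>1$, we have $H^i(K,G)=0$.
Consequently $G\mapsto\cH(G)$ is right exact.
\end{Prop}

\begin{proof}
By \ref{split} we may assume that $G$ is étale, of multiplicative type, or
$\alpha_p$. The field $K$ has dimension $\le1$. So finite Galois modules have no
cohomology in degrees $>1$, and tori have none in degrees $>0$
(\cite[II, \S3]{S4}, \cite[X, \S7]{S3}). This settles the étale case. In the
other two cases, $G$ is the kernel of an isogeny between tori or between copies
of $\Ga$. The last assertion follows by applying the first to each $K_\kappa$.
\end{proof}

\subsection{Bounded subgroups of smooth groups}

Let $L$ be a smooth affine $K$-group, and put $\bL(\kappa)=L(K_\kappa)$. A
subfunctor $B\subset\bL$ is \emph{bounded} if, for each $\varphi\in\cO(L)$, the
valuation of $\varphi$ on $B(\kappa)$ has a lower bound independent of $\kappa$.

\begin{Lem}\label{loop}
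There is a locally connected admissible group $\bL^b=\bigcup L_j\subset\bL$ such
that:
\begin{enumerate}
\item a subfunctor of $\bL$ is bounded if and only if it lies in some $L_j$;
\item $\bL/\bL^b$ is constant and finitely generated.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{a) Construction.} Embed $L$ in some $GL_N$. Its linear span is a finite
commutative $K$-algebra $A$, and $L$ is a closed subgroup of the unit group of
$A$. Let $\fn$ be the nilradical of $A$, and write
$A/\fn=K_1\times\dots\times K_r$. The valuations of the $K_i$ give a map
$v:(A\otimes_KK_\kappa)^\times\to\Z^r$, which is surjective already for
$\kappa=k$.

Choose an $R$-order $\Lambda_0\subset A$ which maps onto the product of the
valuation rings of the $K_i$. For $j\ge0$ put
$\Lambda_j=\Lambda_0[t^{-j}(\Lambda_0\cap\fn)]$. This is again an order, because
$\fn$ is nilpotent. Write $\Lambda_{j,\kappa}=\Lambda_j\otimes_RR_\kappa$. Then
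\begin{equation}\label{ord}
x\in t^{-j}\Lambda_{0,\kappa}\ \text{ and }\ v(x)=0
\quad\Longrightarrow\quad x\in\Lambda_{j,\kappa},
\end{equation}
since subtracting a suitable element of $\Lambda_{0,\kappa}$ brings $x$ into
$t^{-j}(\Lambda_0\cap\fn)\otimes_RR_\kappa$. Hence
$\Ker v=\bigcup_j\Lambda_{j,\kappa}^\times$. For $j\ge0$ and $m>0$ put
$$L_j(\kappa)=L(K_\kappa)\cap\Lambda_{j,\kappa}^\times,\qquad
L_{-m}(\kappa)=L(K_\kappa)\cap(1+t^m\Lambda_{0,\kappa}).$$

The functor $\kappa\mapsto\Lambda_{j,\kappa}^\times$ is a proalgebraic group
$P_j$, namely the limit of the unit groups of the finite $k$-algebras
$\Lambda_j/t^m\Lambda_j$. Expanding the equations of $L$ in powers of $t$ shows
that $L_j$ is closed in $P_j$. Any two of the $R$-modules $\Lambda_j$ and
$t^m\Lambda_0$ are commensurable, so the successive quotients of the chain are
quasi-algebraic. Thus $\bL^b=\bL\cap\Ker v$ is admissible.

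\emph{b) Local connectedness.} Choose an $R$-basis of $\Lambda_0$ whose first
$\dim L$ vectors span the tangent space of $L$ at $1$. Accordingly, write
elements of $1+t^m\Lambda_{0,\kappa}$ as $1+t^m(x,y)$. As $L$ is smooth, it is
defined near $1$ by equations whose linear terms are the second group of
coordinates. For large $m$, the condition $1+t^m(x,y)\in L(K_\kappa)$ therefore
becomes $y=t\,q(x,y)$, where $q$ is a tuple of polynomials over $R$. This
determines the coefficients of $y$ recursively as polynomials in those of $x$.
So $L_{-m}$ is the perfection of an affine space, in general of infinite
dimension, and is connected. Hence every $\pi_0(L_j)$ is finite.

\emph{c) Property 1.} Each $L_j$ is bounded, because a regular function of
$x\in L$ is a polynomial in the coordinates of $x$ and $x^{-1}$. Conversely, a
bounded $B$ lies in $t^{-j}\Lambda_{0,\kappa}$ for some $j$ independent of
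$\kappa$. The group $v(B(\kappa))$ is then bounded below, so it is zero. By
\eqref{ord}, $B\subset L_j$.

\emph{d) Property 2.} We must show that $v(L(K_\kappa))=v(L(K))$. Write
$x\in L(K_\kappa)$ as $bu$, with $b\in A^\times$ and $u\in P_j(\kappa)$. For
$\sigma\in\Aut(\kappa/k)$ we have $\sigma(u)/u=\sigma(x)/x\in L_j(\kappa)$. The
fixed field of $\Aut(\kappa/k)$ is $k$, so the image of $u$ in $P_j/L_j$ is a
$k$-point. Lift it to $u_0\in P_j(k)$. Then $bu_0\in L(K)$ and $v(bu_0)=v(x)$.
\end{proof}

\subsection{Admissible structure on $H^1$}

\begin{Th}\label{rep}
For every finite $K$-group $G$, the functor $\cH(G)$ has a unique structure of
locally connected admissible group. This structure is functorial in $G$ and
commutes with extension of $k$. The neutral component $\cH(G)^0$ is unipotent
and strictly connected.
\end{Th}

\begin{proof}
Uniqueness, functoriality and compatibility with extension of $k$ follow from
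Proposition~\ref{ff}. For existence, let $L$ be the unit group of the finite
$K$-algebra $\cO(G^*)$. Points of $G$ are characters of $G^*$, so $G\subset L$.
The quotient map $\pi:L\to L'=L/G$ is a finite morphism of smooth affine groups.
By Hilbert 90, $\cH(G)=\bL'/\pi(\bL)$.

Images of bounded subfunctors are bounded. So $\pi$ induces a map
$\bL^b\to\bL'^{\,b}$, which is a morphism by Proposition~\ref{ff}. Since
$\cO(L)$ is integral over $\cO(L')$, the preimage $\pi^{-1}(L'_j)$ is bounded as
well, and lies in some $L_i$. Hence $L'_j\cap\pi(\bL)=L'_j\cap\pi(L_i)$ is
closed in $L'_j$. By \ref{quot}, the image $Y$ of $\bL'^{\,b}$ in $\cH(G)$ is a
locally connected admissible group.

Let $n\ge1$ kill $G$, and hence $\cH(G)$. The quotient $\cH(G)/Y$ is the
cokernel of $\bL/\bL^b\to\bL'/\bL'^{\,b}$. It is constant, finitely generated
and killed by $n$, so it is finite. Choose a finite subgroup $F\subset H^1(K,G)$
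which maps onto it. Then $\cH(G)$ is the quotient of $Y\oplus F$ by the finite
group $Y(k)\cap F$, and \ref{quot} applies again.

Finally, $\cH(G)^0$ is strictly connected by \ref{quot}. It is unipotent because
a connected affine quasi-algebraic group killed by $n$ contains no nontrivial
torus.
\end{proof}

From now on we write $D^i(G)$ for $D^i(\cH(G))$.

\subsection{Extensions of $\alpha_p$ and $\Z/p$ by $\mu_p$}\label{seckey}

\begin{Pt}\label{ext}
We recall two algebraic facts. First, the retractions $\cE\to\Gm$ of an
extension $\cE$ of a finite group $G$ by $\Gm$ form a $G^*$-torsor, and this
gives a functorial isomorphism $\Ext^1_K(G,\Gm)=H^1(K,G^*)$ \cite{W}. If $n$
kills $G$, then $\cE[n]$ is an extension of $G$ by $\mu_n$ whose pushout is
$\cE$. The torsor is the fibre of $\cE[n]^*\to\Z/n$ over $1$.

Second, by Cartier's theorem \cite{Ca}, the map $u\mapsto tu'/u$ is an
isomorphism
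\begin{equation}\label{cartier}
K^\times/K^{\times p}\xrightarrow{\ \sim\ }
\Bigl\{\textstyle\sum c_it^i\in K\ :\ c_{pi}=c_i^p\text{ for all }i\Bigr\}.
\end{equation}
\end{Pt}

\begin{Pt}
Write $K^{1/p}=k((s))$ with $s^p=t$. Let $V$, $V^\times$ and $M$ be the Weil
restrictions of $\Ga$, $\Gm$ and $\mu_p$ from $K^{1/p}$ to $K$, and put
$\bV(\kappa)=V(K_\kappa)=\kappa((s))$. A point of $V$ is written
$z=z_0+z_1s+\dots+z_{p-1}s^{p-1}$. Consider the homomorphism
$$\Phi:V\to\Ga,\qquad\Phi(z)=z^p-z_0=\textstyle\sum_it^iz_i^p-z_0,$$
and the hypersurface $U=\Ker\Phi$.
\end{Pt}

\begin{Lem}\label{MU}
The map $u\mapsto s\,(du/ds)/u$ induces isomorphisms
$M/\mu_p\simeq V^\times/\Gm\simeq U$. Moreover
$H^0(K_\kappa,M)=H^1(K_\kappa,M)=0$ for every $\kappa$.
\end{Lem}

\begin{proof}
The map is a homomorphism $V^\times\to V$ with scheme-theoretic kernel $\Gm$. By
\eqref{cartier} for $k((s))$, it sends the dense set $V^\times(K)$ into $U$, so
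it factors through $U$. Over $\overline K$, the equation of $U$ says that $z_0$
is the $p$-th power of a linear form independent of $z_0$. So $U$ is smooth and
connected of dimension $p-1$, and therefore $V^\times/\Gm\simeq U$.

The $p$-th power map $V^\times\to\Gm$ has kernel $M$, and is an epimorphism
already on $\Gm$. Hence $M/\mu_p\simeq V^\times/\Gm$. On $K_\kappa$-points it is
the bijection $\kappa((s))^\times\to\kappa((t))^\times$, and
$H^1(K_\kappa,V^\times)=0$ by Hilbert 90. This gives the vanishing.
\end{proof}

\begin{Pt}\label{Ew}
Let $S$ be $\alpha_p$ or $\Z/p$. It is the kernel of $\wp(y)=y^p-\lambda y$ on
$\Ga$, with $\lambda=0$ or $1$. Thus $\cH(S)=\bK/\wp\bK$, where $x$ corresponds
to the torsor $\wp(y)=x$. In particular $D^0(S)=0$. For $w\in K^{1/p}$ and $y$ a
point of $\Ga$, we have
\begin{equation}\label{line}
w^p\wp(y)=\Phi(yw)+(w_0-\lambda w^p)\,y.
\end{equation}
Say that $w$ is \emph{adapted to $S$} if $w\ne0$ and $w_0=\lambda w^p$. The line
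$\Ga w\subset V$ then meets $U$ in $Sw\simeq S$. Let $E_w\subset M$ be the
preimage of $Sw$. It is an extension of $S$ by $\mu_p$.
\end{Pt}

\begin{Prop}\label{key}\leavevmode
\begin{enumerate}
\item If $w$ is adapted to $S$, there is an isomorphism
$\bV/\bK w\simeq\cH(E_w)$, under which the map $\cH(E_w)\to\cH(S)$ sends $z$ to
the class of $-\Phi(z)/w^p$.
\item If $\cE$ is a nonsplit extension of $S$ by $\Gm$, then $\cE[p]\simeq E_w$
for some $w$ adapted to $S$. In particular $D^0(\cE[p])=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
1. By \eqref{line}, the restriction of $\Phi$ to $\Ga w$ is an epimorphism. So
the projection $U\to V/\Ga w$ is an epimorphism, with kernel $Sw$. We obtain an
exact sequence
$$0\to E_w\to M\to V/\Ga w\to0.$$
By Lemma~\ref{MU}, its boundary map $\bV/\bK w\to\cH(E_w)$ is bijective. The
$S$-torsor attached to $z$ is the fibre of $U\to V/\Ga w$ over $z$. Its equation
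is $\Phi(z+yw)=0$, that is, $\wp(y)=-\Phi(z)/w^p$.

2. The group $S^*$ is $\alpha_p$ or $\mu_p$, so every $S^*$-torsor has a point
over $K^{1/p}$. Thus $\cE$ has a retraction over $K^{1/p}$. By adjunction this
is a homomorphism $\rho:\cE\to V^\times$ extending the inclusion of $\Gm$. The
induced map $S\to U$ is nonzero, since otherwise $\rho$ would split $\cE$.

A homomorphism $S\to\Ga$ is given by an additive polynomial of degree $<p$, so
it is linear. Hence the map $S\to U\subset V$ is $y\mapsto yw$ for some $w\ne0$.
By \eqref{line}, $w$ is adapted to $S$. Now $\rho$ restricts to a map of
extensions $\cE[p]\to E_w$, which is necessarily an isomorphism. By part 1,
$\cH(\cE[p])\simeq\bK^{p-1}$ is connected.
\end{proof}

\section{The duality isomorphism}

Throughout this section $G$ is a finite $K$-group.

\subsection{The map on the discrete parts}

We have $\cH(\mu_n)(\kappa)=K_\kappa^\times/K_\kappa^{\times n}$. Let
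$\inv:\cH(\mu_n)\to\QZ$ be the valuation divided by $n$. These maps are
compatible with the inclusions $\mu_n\subset\mu_{mn}$. A character
$\chi\in G^*(K)$ takes values in some $\mu_n$, and we put
$\widehat\chi=\inv\circ\cH(\chi)\in D^0(G)$.

\begin{Th}\label{disc}
The homomorphism $G^*(K)\to D^0(G)$, $\chi\mapsto\widehat\chi$, is bijective.
Hence $\pi_0(\cH(G))$ is finite, and the dual map
$\pi_0(\cH(G))\to G^*(K)^{\vee_P}$ is an isomorphism.
\end{Th}

\begin{proof}
\emph{a) Injectivity.} A nontrivial $\chi$ has image $\mu_m$ with $m>1$. By
Proposition~\ref{van} the map $\cH(G)\to\cH(\mu_m)$ is surjective, so
$\widehat\chi\ne0$.

\emph{b) The case where $G$ is diagonalizable.} We may take $G=\mu_n$. The
kernel of $\inv$ is the image of the connected group
$\kappa\mapsto R_\kappa^\times$. So $\inv$ generates $D^0(\mu_n)$.

\emph{c) The case where $G$ is split.} By b) and induction, we may assume that
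there is an exact sequence $0\to G'\to G\to S\to0$, with $S=\alpha_p$ or $\Z/p$,
and that the theorem holds for $G'$. Let $n$ kill $G$, and let $\psi\in D^0(G)$.
The restriction of $\psi$ to $\cH(G')$ comes from a character
$\chi':G'\to\mu_n$. Let $\cE$ be the extension of $S$ by $\Gm$ obtained by
pushing out along $\chi'$, so that $\cE[n]=(G\oplus\mu_n)/G'$.

By right exactness of $\cH$, the pair $(\psi,\inv)$ defines an element of
$D^0(\cE[n])$. Its image in $D^0(\cE[p])$ is nonzero, because it restricts to
$\inv$ on $\cH(\mu_p)$. By part 2 of Proposition~\ref{key}, $\cE$ splits. In
other words, $\chi'$ extends to a character $\chi$ of $G$. Then
$\psi-\widehat\chi$ comes from $D^0(S)=0$.

\emph{d) The general case.} Choose $K'/K$ finite separable with $G_{K'}$ split,
and put $H=\Pi G_{K'}$. Let $\psi\in D^0(G)$. By c) over $K'$, its pullback to
$\cH(H)=\cH(G_{K'})$ under the trace comes from a character
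$\chi':G_{K'}\to\mu_n$. The norm of $K'/K$ preserves normalized valuations,
since the residue extension is trivial. So this pullback is $\widehat\chi$,
where $\chi=\Nm\circ\,\Pi\chi'\in H^*(K)$. By a), $\chi$ is trivial on the
kernel of the trace $H\to G$, so it descends to $G$. As $\cH(H)\to\cH(G)$ is
surjective, the descended character gives $\psi$.
\end{proof}

\subsection{The map on the continuous parts}

Consider an exact sequence of finite $K$-groups
$$0\to N\to E\to G\to0,$$
with boundary map $\partial:G(K)\to H^1(K,N)$. Each $\chi\in N^*(K)$ gives a
class $\chi_*E$ in $\Ext^1_K(G,\Gm)=H^1(K,G^*)$. We call $(E,\chi)$ a
\emph{presentation} of this class. The class of an extension $\cE$ has the
standard presentations $(\cE[n],\,\mu_n\hookrightarrow\Gm)$, for $n$ killing
$G$. Any presentation $(E,\chi)$ of it maps to the standard one as soon as $n$
kills $E$.

\begin{Lem}\label{neutral}
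For $g\in G(K)$, viewed as a character of $G^*$, we have
$\widehat g(\chi_*E)=-\widehat\chi(\partial g)$. Hence $\chi_*E$ lies in
$\cH(G^*)^0(k)$ if and only if $\widehat\chi\circ\partial=0$.
\end{Lem}

\begin{proof}
We may assume that the presentation is standard. Then $\chi_*E$ is the torsor
$T$ of retractions $\rho:E\to\mu_n$, and $\partial g$ is the fibre $E_g$. The
evaluation map $T\times E_g\to\mu_n$, $(\rho,e)\mapsto\rho(e)$, trivializes the
sum of the $\mu_n$-torsors $g_*T$ and $E_g$. This proves the formula. By
Theorem~\ref{disc} for $G^*$, the common kernel of the $\widehat g$ is
$\cH(G^*)^0$.
\end{proof}

\begin{Pt}\label{defcont}
By Proposition~\ref{van}, Theorem~\ref{rep} and \ref{quot},
$$0\to\cH(N)/\partial G(K)\to\cH(E)\to\cH(G)\to0$$
is an exact sequence of locally connected admissible groups.
Proposition~\ref{six} and Theorem~\ref{disc} turn it into an exact sequence
\begin{equation}\label{main}
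E^*(K)\longrightarrow\{\chi\in N^*(K):\widehat\chi\circ\partial=0\}
\xrightarrow{\ \delta\ }D^1(G)\longrightarrow D^1(E).
\end{equation}
In view of Lemma~\ref{neutral}, we can define
$$f_G:\cH(G^*)^0(k)\to D^1(G),\qquad f_G(\chi_*E)=\delta(\chi).$$
This does not depend on the presentation, because $\delta$ is natural and any
two presentations map to a common standard one. It is additive, because two
classes can be presented on the same $E$ by taking a fibre product over $G$.
Pulling back presentations shows that it is functorial in $G$.

Performing the construction over every $\kappa$, we obtain a natural
transformation
$$f_G:\cH(G^*)^0\longrightarrow(\cH(G)^0)^{\vee_S},$$
which is a morphism by Proposition~\ref{ff}.
\end{Pt}

\begin{Rem}
On a standard presentation, $f_G$ applies $\cH$, pushes out along the valuation
and restricts to the neutral component. This is the definition of the map
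$f_{\mathrm{cont}}(G^*)$ of \cite[\S7.2]{P}. By Lemma~\ref{neutral}, the map
$f_{\mathrm{disc}}$ of \cite[\S7.1]{P} is the negative of the isomorphism of
Theorem~\ref{disc}.
\end{Rem}

Call $\epsilon\in D^1(G)$ \emph{effaceable} if it maps to zero in $D^1(E)$ for
some epimorphism $E\to G$ of finite $K$-groups.

\begin{Prop}\label{eff}
The map $f_G:\cH(G^*)^0(k)\to D^1(G)$ is injective, and its image is the set of
effaceable classes.
\end{Prop}

\begin{proof}
Both assertions are read off from \eqref{main}. If $\delta(\chi)=0$, then $\chi$
extends to $E$, so $\chi_*E=0$. A class has the form $\delta(\chi)$ for a given
$E$ exactly when it maps to zero in $D^1(E)$.
\end{proof}

\subsection{Statement and proof by dévissage}

\begin{Th}\label{cont}
The morphism $f_G:\cH(G^*)^0\to(\cH(G)^0)^{\vee_S}$ is an isomorphism.
\end{Th}

\begin{proof}
It suffices to prove, for all $k$ and $G$, that every class in $D^1(G)$ is
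effaceable. Indeed, Proposition~\ref{eff} over $K_\kappa$ then shows that $f_G$
is bijective on each $\kappa$, and its inverse is a morphism by
Proposition~\ref{ff}.

\emph{a) The case where $G$ is simple and split.} If $G=\mu_\ell$ for a prime
$\ell\ne p$, then $\cH(G)=\Z/\ell$ and $D^1(G)=0$. The groups $\alpha_p$, $\Z/p$
and $\mu_p$ are treated in Propositions~\ref{caseS} and~\ref{casemu} below.

\emph{b) The case where $G$ is an iterated extension of the groups in a).} We
use induction on the length, for all $k$ at once. Let $0\to G'\to G\to G''\to0$
be exact, with $f_{G'}$ and $f_{G''}$ surjective. We have a commutative diagram
$$
\begin{CD}
\cH(G''^*)^0(k) @>>> \cH(G^*)^0(k) @>>> \cH(G'^*)^0(k)\\
@VV{f_{G''}}V @VV{f_G}V @VV{f_{G'}}V\\
D^1(G'') @>>> D^1(G) @>{r}>> D^1(G').
\end{CD}
$$
The upper right arrow has finite cokernel, because $\cH(G^*)\to\cH(G'^*)$ is
surjective and $\pi_0(\cH(G^*))$ is finite.

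The lower row has finite homology in the middle. To see this, put
$Z=\cH(G')/\partial G''(K)$. By Proposition~\ref{six}, the sequence
$D^1(G'')\to D^1(G)\to D^1(Z)$ is exact. By the same proposition, the kernel of
$D^1(Z)\to D^1(G')$ is a quotient of the finite group
$(\partial G''(K))^{\vee_P}$.

Let $I\subset D^1(G)$ be the image of $f_G$. We have shown that $r(I)$ has
finite index in $D^1(G')$ and that $I\cap\Ker r$ has finite index in $\Ker r$.
So $I$ has finite index in $D^1(G)$. The same holds over every $\kappa$. By part
1 of Lemma~\ref{baire}, the image of the morphism $f_G$ contains every connected
lattice of $(\cH(G)^0)^{\vee_S}$. These lattices exhaust that group by
\ref{duals}. So $f_G$ is surjective, and every class is effaceable.

\emph{c) The general case.} Choose $K'/K$ finite separable with $G_{K'}$ split.
Let $\epsilon\in D^1(G)$. By b) over $K'$, its pullback to
$D^1(\Pi G_{K'})=D^1(G_{K'})$ is killed by an epimorphism $E'\to G_{K'}$. Then
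the epimorphism $\Pi E'\to\Pi G_{K'}\to G$ kills $\epsilon$.
\end{proof}

\subsection{The case of $\alpha_p$ and $\Z/p$}

\begin{Prop}\label{caseS}
For $S=\alpha_p$ or $\Z/p$, every $\epsilon\in D^1(S)$ is effaceable.
\end{Prop}

\begin{proof}
We use the notation of \S\ref{seckey}. For $z\in\kappa((s))$ we have
$\ct\Phi(z)=\ct(z)^p-\ct(z)$. So by (P3),
\begin{equation}\label{ctPhi}
[\ct\circ\,\Phi]=0\quad\text{in }D^1(\bV).
\end{equation}
The projection $q:\bK\to\cH(S)$ has connected kernel $\bK/S(K)$. By
Proposition~\ref{six}, $q^*$ is injective on $D^1$. We may assume that
$\epsilon\ne0$. By \eqref{DK} we then have
$q^*\epsilon=[x\mapsto\ct(w^px)]$ for some nonzero $w\in K^{1/p}$. Since
$q\circ\wp=0$, formulas \eqref{line} and \eqref{ctPhi} give
$$0=\wp^*q^*\epsilon=[y\mapsto\ct((w_0-\lambda w^p)y)].$$
By the uniqueness in \eqref{DK}, $w$ is adapted to $S$.

By part 1 of Proposition~\ref{key}, the pullback of $\epsilon$ along
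$\bV\to\cH(E_w)\to\cH(S)$ is $-[\ct\circ\,\Phi]=0$. The first arrow is the
projection $\bV\to\bV/\bK w$, which has a linear section. So $\epsilon$ maps to
zero in $D^1(E_w)$.
\end{proof}

\subsection{The case of $\mu_p$}\label{secmu}

\begin{Prop}\label{casemu}
Every $\epsilon\in D^1(\mu_p)$ is effaceable.
\end{Prop}

\begin{proof}
A series on the right of \eqref{cartier} has $c_i=0$ for $i<0$ and
$c_0\in\mathbb F_p$. Its coefficients $c_i$ with $i>0$ prime to $p$ are
arbitrary and determine the remaining ones. Hence
$\cH(\mu_p)\simeq\Z/p\times\prod_{i>0,\ p\nmid i}\Ga$. By (P2) and (P3),
$\epsilon$ is the class of a finite linear combination of these $c_i$. That is,
$\epsilon=[u\mapsto\Res_K(a\dlog u)]$ for some $a\in K$.

Let $K'=K(\theta)$ with $\theta^p-\theta=a$, and consider the epimorphism
$\Nm:E=\Pi_{K'/K}\mu_p\to\mu_p$. We have
$\cH(E)(\kappa)=K_\kappa'^\times/K_\kappa'^{\times p}$. The formula
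$g(z)=\Res_{K'}(\theta\dlog z)$ defines a morphism $g:\cH(E)\to\Ga$. The
relations \eqref{cartier} for $K'$ give $\Res_{K'}(\theta^p\dlog z)=g(z)^p$.
Moreover $\dlog\circ\Nm=\Tr\circ\dlog$, and $\Res_K\circ\Tr=\Res_{K'}$
\cite[II, no.~12]{S5}. Therefore
$$\Res_K(a\dlog\Nm z)=\Res_{K'}((\theta^p-\theta)\dlog z)=g(z)^p-g(z).$$
So $\epsilon$ maps to $[g^p-g]=0$ in $D^1(E)$.
\end{proof}

This completes the proof of Theorem~\ref{cont}, and with it that of the theorem
in the introduction. Part 1 is Proposition~\ref{van}, part 2 is
Theorem~\ref{rep}, and part 3 consists of Theorem~\ref{disc} for $G^*$ and
Theorem~\ref{cont}.

\end{document}
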